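\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Correlations in the continuous TASEP: a bijective proof]{Correlations in the continuous multispecies TASEP on a ring: a bijective proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multispecies, TASEP, correlation, multiline queue, bijection}

\begin{document}

\begin{abstract}
We give a short proof of the formula for the correlations of adjacent particles in the continuous multispecies TASEP on a ring, which was conjectured by Aas and Linusson (AIHPD, 2018) and proved by Pahuja and De Sarkar (AIHPD, 2025). Moving a single point between two rows of a multiline queue turns each three-species correlation that we need into a two-species correlation, and the latter is a one-step count.
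\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The stationary distribution of the multispecies totally asymmetric simple exclusion process (TASEP) on a ring is described by the multiline queues of Ferrari and Martin~\cite{FM}. Although this distribution is intricate, its nearest-neighbour correlations have simple closed forms. They were computed by Ayyer and Linusson~\cite{AyL}, as finite versions of results of Amir, Angel and Valk\'o~\cite{AAV} on the TASEP speed process.

Aas and Linusson~\cite{AaL} studied the limit in which $n$ particles, labelled $1,\dots,n$, live on a ring whose length tends to infinity. They conjectured a formula~\cite[Conjecture 4.2]{AaL} for the probability $c_{i,j}(n)$ that $j$ is the first particle to the right of $i$, and established some special cases. Pahuja and De Sarkar~\cite{PD} proved the whole conjecture, in the form of the next two theorems.

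\begin{theorem}\label{thm:down}
Let $1\le j<i\le n$. Then
\[
c_{i,j}(n)=\begin{cases}
\dfrac{n}{\binom{n+j}{2}}-\dfrac{n}{\binom{n+i}{2}}, & \text{if } i<n,\\[3ex]
\dfrac{n(j+1)}{\binom{n+j}{2}}-\dfrac{n(j-1)}{\binom{n+j-1}{2}}-\dfrac{n}{\binom{2n}{2}}, & \text{if } i=n.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:up}
Let $1\le i<j\le n$. Then
\[
c_{i,j}(n)=\begin{cases}
\dfrac{n}{\binom{n+j}{2}}, & \text{if } j>i+1,\\[3ex]
\dfrac{n}{\binom{n+j}{2}}+\dfrac{ni}{\binom{n+i}{2}}, & \text{if } j=i+1.
\end{cases}
\]
\end{theorem}

The proof in~\cite{PD} is, to our knowledge, the only earlier one. For $i>j$ it evaluates a double sum of numbers of three-row standard Young tableaux. For $i<j$ it splits the queues according to their wrappings, evaluates a second tableau sum, and solves a three-term recurrence whose initial condition comes from the case $i>j$.

Here we obtain both theorems from one elementary bijection (Lemma~\ref{lem:move}), applied once to the lower two rows of a three-row queue and once to the upper two. No tableaux, summation identities or recurrences are needed. The only result we quote is the multiline queue description of the distribution, which is also the starting point of~\cite{PD}.

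Several ingredients are borrowed. The reduction to three species, followed by inclusion-exclusion, is the method of~\cite{AyL} and~\cite{PD}. The bijection is a form of the classical parenthesis-matching, or crystal, operator. Crystals were connected with multiline queues by Kuniba, Maruyama and Okado~\cite{KMO}, and operators that move points between rows appear in the work of Aas, Grinberg and Scrimshaw~\cite{AGS} and of Mandelshtam and Valencia-Porras~\cite{MV}. Our contribution is to determine what such a move does to the labels of two adjacent particles.

Section~\ref{sec:pre} sets up the queues, proves the bijection, treats two species, and states the two identities on which everything rests (Proposition~\ref{prop:main}). Theorems~\ref{thm:down} and~\ref{thm:up} are read off from these identities in Sections~\ref{sec:down} and~\ref{sec:up}. The identities are proved in Section~\ref{sec:proof}.

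\section{Preliminaries}\label{sec:pre}

\subsection{Bully paths between two rows}\label{sec:paths}
We work on the ring $\mathbb{Z}_N$. Arcs such as $(s,t]$ run rightwards from $s$ to $t$, and $(s,s]$ is empty. The words ``before $t$'' and ``after $t$'' are meant cyclically and exclude $t$ itself.

Let $X,Y\subseteq\mathbb{Z}_N$ with $|X|\le|Y|$. We run the points of $X$ one at a time. The \emph{bully path} from $s\in X$ \emph{takes} the first point $z\in Y$, at or after $s$, that has not yet been taken, and it \emph{enters} the sites of $(s,z]$. A site is \emph{busy} if some path enters it, and \emph{idle} otherwise. The $|Y|-|X|$ points of $Y$ that are never taken are \emph{free}.

The free points and the busy sites do not depend on the order of the paths. Indeed, swap two consecutive paths. If they head for different points, nothing changes. If they head for the same point, then in either order one stops there and the other continues to the next available point.

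No path enters a free point $z$ or the site $z+1$. When $X$ and $Y$ are disjoint, a point of $Y$ is free exactly when it is idle.

\begin{lemma}\label{lem:add}
Let $X$ and $Y$ be disjoint with $|X|<|Y|$. Let $s\notin X$, and let $z$ be the first free point at or after $s$. If $s\notin Y$, add $s$ to $X$; if $s\in Y$, delete $s$ from $Y$. In either case the set of free points loses exactly $z$, and the set of busy sites is enlarged by $(s,z]$. In particular, $z+1$ remains idle.
\end{lemma}

\begin{proof}
An extra path from $s$, run last, has exactly this effect. If $s\in Y$, we may instead run it first. It then takes $s$, enters no site, and leaves $Y\setminus\{s\}$ to the other paths.
\end{proof}

\begin{lemma}\label{lem:move}
Fix a site $t$ and integers $1\le k\le l$. Moving the last free point before $t$ from $Y$ to $X$ is a bijection from the disjoint pairs $(X,Y)$ of sizes $(k-1,l+1)$ onto the disjoint pairs of sizes $(k,l)$ for which $t$ is busy. Its inverse moves the last idle site before $t$ from $X$ to $Y$.
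\end{lemma}

\begin{proof}
Let $X_0,Y_0$ be disjoint of sizes $k-1,l$, and let $p\notin X_0\cup Y_0\cup\{t\}$. The following are equivalent:
\begin{enumerate}
\item for $(X_0,Y_0\cup\{p\})$, the last free point before $t$ is $p$;
\item for $(X_0,Y_0)$, the site $p$ is idle and $(p,t)$ contains no free point;
\item for $(X_0\cup\{p\},Y_0)$, the site $p$ is idle and every site of $(p,t]$ is busy.
\end{enumerate}
The first two are equivalent because adding $p$ to $Y_0$ has no effect until some path enters $p$. The last two are equivalent by Lemma~\ref{lem:add}.

A pair of sizes $(k-1,l+1)$ has at least two free points, so it has the form (1) for a unique $p$. A pair of sizes $(k,l)$ has an idle site, namely the one following the end of the path run last. If $t$ is busy and $p$ is the last idle site before $t$, then $p+1$ is busy, so $p\in X$. Such a pair therefore has the form (3) for a unique $p$.
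\end{proof}

\subsection{Continuous multispecies TASEP}\label{sec:tasep}
In the multispecies TASEP on $L$ sites, two adjacent labels $k\,i$ with $k>i$ become $i\,k$ at rate $1$, and vacancies count as larger than every label. This is the orientation of~\cite{AaL}. Take one particle of each label $1,\dots,n$, where $n\ge2$. The \emph{continuous multispecies TASEP} $\Pi_n$ is the limit of the stationary distribution as $L\to\infty$, with the ring rescaled to length $1$. We need only the cyclic order of its labels.

For $0\le a\le b<n$ and $N=a+b+n$, a \emph{placement of size $(a,b,n)$} is a partition of $\mathbb{Z}_N$ into a \emph{top}, a \emph{middle} and a \emph{bottom} row, with $a$, $b$ and $n$ points respectively. It is labelled as follows. Run bully paths from the top row to the middle row, and label the taken points $1$ and the free points $2$. Then run paths from the middle row to the bottom row, starting with the points labelled $1$. Each taken bottom point inherits the label of its path, and the free ones are labelled $3$. Note that the bottom $3$'s depend only on the lower two rows.

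\begin{theorem}[{\cite{FM}; see \cite[Section 2]{AaL}}]\label{thm:FM}
Let $0\le a\le b<n$. In a sample from $\Pi_n$, replace the labels in $(0,a]$, $(a,b]$ and $(b,n]$ by $1$, $2$ and $3$ respectively. The resulting cyclic word is distributed as the bottom row of a uniformly random placement of size $(a,b,n)$.
\end{theorem}

To see that this is the usual statement, recall that merging consecutive labels commutes with the dynamics (the \emph{projection principle}). By~\cite{FM}, the stationary merged process on $L$ sites is the labelled bottom row obtained from three independent uniform subsets of sizes $a,b,n$. As $L\to\infty$ these subsets are disjoint with probability tending to $1$, and their relative order is then a uniform placement. If $a=0$ or $a=b$, all middle points have the same label, and this is the two-row case of the same theorem.

A \emph{marked placement} $(Q,x)$ is a placement $Q$ together with a bottom point $x$. We always write $y$ for the next bottom point after $x$. The \emph{pattern} of $(Q,x)$ is the label of $x$ followed by the label of $y$. Let $M_{\alpha\beta}=M_{\alpha\beta}(a,b,n)$ be the number of marked placements of size $(a,b,n)$ with pattern $\alpha\beta$, divided by the number $\binom{N}{a,b,n}$ of placements. Put $c_{i,i}(n)=0$ and
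\[
R_n(k,l)=\sum_{i>k}\sum_{j>l}c_{i,j}(n),\qquad 0\le k,l\le n.
\]
Theorem~\ref{thm:FM} gives
\begin{equation}\label{eq:RM}
\begin{aligned}
R_n(b,b)&=M_{33}, & R_n(a,a)&=M_{22}+M_{23}+M_{32}+M_{33},\\
R_n(a,b)&=M_{23}+M_{33},\qquad & R_n(b,a)&=M_{32}+M_{33},
\end{aligned}
\end{equation}
and the correlations are recovered by inclusion-exclusion:
\begin{equation}\label{eq:PIE}
c_{i,j}(n)=R_n(i-1,j-1)-R_n(i,j-1)-R_n(i-1,j)+R_n(i,j).
\end{equation}

\subsection{The continuous two-species TASEP}\label{sec:two}
The next formula is derived in~\cite[Section 2.4]{PD} from two-row tableaux. We argue instead in the manner of the cycle lemma~\cite{DM}.

\begin{lemma}\label{lem:two}
For $0\le b<n$ we have $R_n(b,b)=n\,\dfrac{n-1-b}{n-1+b}$.
\end{lemma}

\begin{proof}
We compute $M_{33}$, for which only the lower two rows matter. Fix one of the $n$ bottom points, call it $y$, and generate the cyclic order of these rows by inserting $y$ into a uniformly chosen gap among the other $n-1+b$ points. Both $y$ and the bottom point preceding it are free exactly when the chosen gap directly follows a point that was free before the insertion. There are $n-1-b$ such gaps.
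\end{proof}

\subsection{From three species to two}\label{sec:identities}
Set
\[
\phi_k=\frac{n-k}{n+k},\qquad h_k=\frac{n}{\binom{n+k}{2}},\qquad\text{so that}\qquad \phi_{k-1}-\phi_k=h_k .
\]
Lemma~\ref{lem:two}, applied with $n+1$ particles, says that $R_{n+1}(k,k)=(n+1)\phi_k$. This gives the second equality in each line below.

\begin{proposition}\label{prop:main}
For placements of size $(a,b,n)$ with $0\le a<b<n$,
\begin{align}
M_{22}+M_{23}+M_{13}&=\frac{b}{n+1}\,R_{n+1}(a,a)=b\,\phi_a,\label{eq:first}\\
M_{13}&=\frac{a}{n+1}\,R_{n+1}(b,b)=a\,\phi_b.\label{eq:second}
\end{align}
\end{proposition}

We prove this in Section~\ref{sec:proof}, after deducing the two theorems from it.

\section{Correlations for the case $i>j$}\label{sec:down}

\begin{proof}[Proof of Theorem~\ref{thm:down}]
By~\eqref{eq:RM}, $R_n(b,a)=R_n(a,a)-M_{22}-M_{23}$. Proposition~\ref{prop:main} therefore gives
\begin{equation}\label{eq:lower}
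R_n(b,a)=R_n(a,a)-b\,\phi_a+a\,\phi_b,\qquad 0\le a\le b<n,
\end{equation}
the case $a=b$ being trivial.

If $j<i<n$, this applies to all four terms of~\eqref{eq:PIE}. The terms $R_n(a,a)$ cancel, leaving
\[
c_{i,j}(n)=(\phi_{j-1}-\phi_j)-(\phi_{i-1}-\phi_i)=h_j-h_i .
\]

If $i=n$, then $c_{n,j}(n)=R_n(n-1,j-1)-R_n(n-1,j)$, because $R_n(n,\cdot)=0$. Lemma~\ref{lem:two} gives $R_n(j-1,j-1)-R_n(j,j)=(n-1)h_{j-1}$, and $\phi_{n-1}=h_n$. Hence, by~\eqref{eq:lower},
\[
c_{n,j}(n)=(n-1)(h_{j-1}-h_j)-h_n=(j+1)h_j-(j-1)h_{j-1}-h_n,
\]
where the last step uses $(n+j-2)h_{j-1}=(n+j)h_j$.
\end{proof}

\section{Correlations for the case $i<j$}\label{sec:up}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
There are $n-b$ bottom points labelled $3$, so $M_{13}+M_{23}+M_{33}=n-b$. By~\eqref{eq:RM} and~\eqref{eq:second},
\begin{equation}\label{eq:upper}
R_n(a,b)=n-b-a\,\phi_b,\qquad 0\le a<b\le n,
\end{equation}
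both sides being zero when $b=n$.

If $j>i+1$, this applies to all four terms of~\eqref{eq:PIE} and gives $c_{i,j}(n)=\phi_{j-1}-\phi_j=h_j$.

If $j=i+1$, it applies to every term except $R_n(i,j-1)=R_n(i,i)$. Correcting for this term with Lemma~\ref{lem:two}, we get
\begin{align*}
c_{i,j}(n)&=h_j+(n-i-i\phi_i)-R_n(i,i)\\
&=h_j+n\left(\frac{n-i}{n+i}-\frac{n-1-i}{n-1+i}\right)=h_j+i\,h_i.\qedhere
\end{align*}
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

Fix $0\le a<b<n$. Throughout this section, $(Q,x)$ is a marked placement of size $(a,b-1,n+1)$. Among the bottom points of $Q$ labelled $3$, let $p$ be the last one before $x$, and let $e$ be the first one after $p$. Thus $x\in(p,e]$. There are $n-b+2\ge3$ points labelled $3$, so $p\ne e$ and $p\neq y$.

We call an arc \emph{covered} if all its sites are busy for the top two rows of $Q$. We call $(Q,x)$ \emph{special} if its pattern is $33$ and $[p,x]$ is covered.

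\subsection{Moving a point up from the bottom row}
Let $Q'$ be obtained from $Q$ by moving $p$ to the middle row. Apply Lemma~\ref{lem:move} to the lower two rows, with $t=x$. It shows that $(Q,x)\mapsto(Q',x)$ is a bijection onto the marked placements of size $(a,b,n)$ in which $x$ has label $1$ or $2$. The bottom point after $x$ is still $y$. By Lemma~\ref{lem:add}, used twice, the $3$'s of $Q'$ are those of $Q$ other than $p$ and $e$.

\begin{lemma}\label{lem:raise}
The pattern of $(Q,x)$ contains no $1$ if and only if the pattern of $(Q',x)$ is $22$, $23$ or $13$. Moreover, $(Q,x)$ is special if and only if the pattern of $(Q',x)$ is $13$.
\end{lemma}

\begin{proof}
Let $u$ be the first middle point of $Q'$ labelled $2$ at or after $p$; it exists because $a<b$. The top two rows of $Q$ arise from those of $Q'$ by deleting $p$, so Lemma~\ref{lem:add} yields the following.
\begin{itemize}
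\item If $u=p$, then $Q$ and $Q'$ have the same middle $1$'s, and $p$ is idle for the top two rows of $Q$.
\item If $u\ne p$, then the middle $1$'s are $D\cup\{u\}$ in $Q$ and $D\cup\{p\}$ in $Q'$, where the set $D$ contains every middle point of $(p,u)$. Also $[p,u]$ is covered, and $u+1$ is idle for the top two rows of $Q$.
\end{itemize}
Since $u\neq e$, it follows that
\begin{equation}\label{eq:covered}
[p,e]\text{ is covered}\iff u\notin[p,e].
\end{equation}
When $u\neq p$, run the paths from $D$ to the bottom row first. No path from the middle row of $Q$ enters $p$, so these paths are the same in $Q$ and $Q'$. Furthermore,
\begin{equation}\label{eq:taken}
\text{the paths from $D$ take every bottom point of }(p,u)\cap(p,e),
\end{equation}
because in $Q$ such a point is taken, and its path must start in $(p,u)$.

\smallskip
\emph{Case 1: $u\in[p,e]$.} Then $Q$ and $Q'$ have the same bottom $1$'s. This is clear if $u=p$. Otherwise, by~\eqref{eq:taken}, the path from $p$ in $Q'$, run directly after those from $D$, reaches $u$. It therefore ends where the path from $u$ ends in $Q$.

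Hence the pattern in $Q$ contains no $1$ exactly when the pattern in $Q'$ is $22$ or $23$. The pattern in $Q'$ is never $13$: if $y$ has label $3$ in $Q'$, then $y\notin(p,e]$, so $x=e$, and $e$ is not labelled $1$. Nor is $(Q,x)$ special, since the pattern $33$ forces $x=e$ and~\eqref{eq:covered} applies.

\smallskip
\emph{Case 2: $u\notin[p,e]$.} By~\eqref{eq:taken}, the bottom points of $(p,e)$ are labelled $1$ in both placements, and in $Q'$ the path from $p$ takes $e$. So $x$ has label $1$ in $Q'$. If $x\ne e$, the pattern in $Q$ begins with $1$ and the pattern in $Q'$ is $11$, so none of the four conditions in the lemma holds.

Now let $x=e$. If $Q$ has no middle point in $(e,y)$, then $y$ has label $3$ in $Q$, as $e$ does. Otherwise the first such middle point lies in $(p,u]$, so it has label $1$ in $Q$, and then so does $y$. Thus the pattern in $Q$ is $33$ or $31$. Since $y\notin\{p,e\}$, the point $y$ has label $3$ in $Q'$ exactly when it does in $Q$. In view of~\eqref{eq:covered}, each of the four conditions is equivalent to the pattern in $Q$ being $33$.
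\end{proof}

\subsection{Moving a point down from the top row}

\begin{lemma}\label{lem:lower}
If $a\ge1$, the special marked placements are in bijection with the marked placements of size $(a-1,b,n+1)$ that have pattern $33$.
\end{lemma}

\begin{proof}
Consider all $(Q,x)$ in which $x$ is busy for the top two rows; these include the special ones. Let $r$ be the last site before $x$ that is idle for those rows, and let $Q''$ be obtained by moving $r$ from the top row to the middle row. By Lemma~\ref{lem:move} with $(k,l)=(a,b-1)$ and $t=x$, the map $(Q,x)\mapsto(Q'',x)$ is a bijection onto all marked placements of size $(a-1,b,n+1)$.

Let $z$ be the first point labelled $3$ after $r$ in $Q$. By Lemma~\ref{lem:add}, the $3$'s of $Q''$ are those of $Q$ other than $z$. So $(Q'',x)$ has pattern $33$ if and only if $(Q,x)$ has pattern $33$ and $z\notin\{x,y\}$.

Suppose that $(Q,x)$ has pattern $33$. Then $Q$ has no middle point in $[x,y]$, so a path from the top row that enters $x$ continues past $y$. Hence $r\notin[x,y]$, and $z\ne y$. Finally, $z\ne x$ exactly when $r\notin[p,x]$, that is, when $[p,x]$ is covered.
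\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The number of placements of size $(a,b-1,n+1)$ is $b/(n+1)$ times the number of size $(a,b,n)$. So the first statement of Lemma~\ref{lem:raise}, together with~\eqref{eq:RM}, gives~\eqref{eq:first}.

Identity~\eqref{eq:second} is trivial for $a=0$. For $a\geq1$, the number of placements of size $(a-1,b,n+1)$ is $a/(n+1)$ times the number of size $(a,b,n)$. The second statement of Lemma~\ref{lem:raise} and Lemma~\ref{lem:lower} then give
\[
M_{13}(a,b,n)=\frac{a}{n+1}\,M_{33}(a-1,b,n+1)=\frac{a}{n+1}\,R_{n+1}(b,b).\qedhere
\]
\end{proof}

\begin{example}
Let $(a,b,n)=(1,2,3)$, number the sites $1,\dots,6$, and mark $x=5$. Points are shown by their labels, and top points by $\bullet$.
\[
\underset{\textstyle Q'}{\begin{array}{|cccccc|}\hline
\cdot&\cdot&\bullet&\cdot&\cdot&\cdot\\
2&\cdot&\cdot&1&\cdot&\cdot\\
\cdot&2&\cdot&\cdot&\mathbf{1}&\mathbf{3}\\\hline
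\end{array}}
\ \leftarrow\
\underset{\textstyle Q}{\begin{array}{|cccccc|}\hline
\cdot&\cdot&\bullet&\cdot&\cdot&\cdot\\
1&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&1&\cdot&3&\mathbf{3}&\mathbf{3}\\\hline
\end{array}}
\ \rightarrow\
\underset{\textstyle Q''}{\begin{array}{|cccccc|}\hline
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
2&\cdot&2&\cdot&\cdot&\cdot\\
\cdot&2&\cdot&2&\mathbf{3}&\mathbf{3}\\\hline
\end{array}}
\]
Here $(Q,x)$ is special, with $p=4$ and $r=3$. Raising $p$ produces the pattern $13$, and lowering $r$ produces the pattern $33$.
\end{example}

\begin{remark}
Identity~\eqref{eq:second} is equivalent to~\cite[Proposition 4.3]{PD}, which was found from numerical data and proved there by the recurrence mentioned in the introduction. The bijection explains why $M_{13}$ is linear in $a$, and hence why $c_{i,j}(n)$ does not depend on $i$ when $i<j-1$: the only dependence on $a$ is the ratio $a/(n+1)$ of two multinomial coefficients.
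\end{remark}

\end{document}
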